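\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{es}[thm]{Example}
\newtheorem{quest}[thm]{Question}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\norm}[1]{\|#1\|}

\title[Inseparable superattracting germs]{Formal and analytic classification of inseparable superattracting germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Ruggiero, formally conjugate superattracting germs in one variable over a field of positive characteristic are analytically conjugate. We extend this to generically finite germs in any dimension, separable or not, whose attraction rate $c_\infty$ exceeds their inseparability rate $q_\infty$. This threshold is sharp, and the analogue of \'Ecalle's conjecture already fails for finite germs in dimension two. When $c_\infty<q_\infty$ we give a sharp lower bound for the growth of a divergent conjugacy. We also give exact criteria for two families of germs.
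\end{abstract}

\maketitle

\section*{Introduction}

Let $\K$ be a field of characteristic $p>0$, complete for a non-trivial absolute value. An analytic germ $f:(\K^N,0)\to(\K^N,0)$ is \emph{superattracting} if $df_0$ is nilpotent. We say that $f$ has \emph{property (E)} if every analytic germ formally conjugate to $f$ is analytically conjugate to $f$. As reported in \cite{Rug15}, \'Ecalle conjectured that all superattracting germs over $\mathbb{C}$ have this property. We study the same problem over $\K$.

In dimension one it was solved by Ruggiero \cite{Rug15}, following earlier work of Gardner Spencer \cite{GS11} on the formal classification. For $\K$ algebraically closed, he constructs polynomial normal forms and deduces that every superattracting germ has property (E). This includes the inseparable germs, whose derivative vanishes identically. It contrasts with the indifferent case, where conjugacies may diverge \cite{Lin10}. For radii of convergence of wild $p$-adic B\"ottcher coordinates, see \cite{SS20,FN23}.

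In several variables B\"ottcher's theorem fails in general \cite{HP94}, and normal forms have been obtained for special classes, such as rigid germs \cite{Fav00,Rug13} and germs conjugate to quasihomogeneous maps \cite{BEK12}. In characteristic $p$, Ruggiero \cite{Rug15} treats the germs $Cx^D(1+\varepsilon(x))$ with $\det D$ prime to $p$, and asks what happens for rigid germs in the plane when $p$ divides $\det D$.

We show that the problem is governed by the comparison of two rates. Write $x^q=(x_1^q,\dots,x_N^q)$, let $F(x)=x^p$ be the Frobenius map, and denote iterates by $f^{\circ n}$. Let $c(f)$ be the order of vanishing of $f$ at $0$. The fibre of $f$ through a generic point is described by the ideal
\[
I_f=\big(f(x+v)-f(x)\big)\subset \wh L[[v_1,\dots,v_N]],\qquad \wh L=\operatorname{Frac}\K[[x]].
\]
We call $f$ \emph{generically finite} if $I_f$ has finite colength. In this case $q(f)\in\{1,p,p^2,\dots\}$ denotes the least power $q$ of $p$ such that $v_1^q,\dots,v_N^q\in I_f$. Finite germs are generically finite, and $q(f)=1$ exactly when $\det df\not\equiv0$. The limits
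\[
c_\infty(f)=\lim_n c(f^{\circ n})^{1/n},\qquad q_\infty(f)=\lim_n q(f^{\circ n})^{1/n}
\]
exist and are formal invariants. The first is the attraction rate of \cite{FJ07}, and it is $>1$ exactly when $f$ is superattracting. We call the second the \emph{inseparability rate}.

\begin{introthm}\label{thm:main}
Let $f,\wt f:(\K^N,0)\to(\K^N,0)$ be analytic germs, with $f$ superattracting and generically finite. Let $\Phi=\sum\Phi_\alpha x^\alpha$ be a formal automorphism with $\Phi\circ f=\wt f\circ\Phi$. Then $\Phi$ converges in each of the following cases:
\begin{enumerate}[(a)]
\item $c_\infty(f)>q_\infty(f)$;
\item $f=g\circ F^{\circ m}$ with $g$ invertible;
\item $\log^+|\Phi_\alpha|=O(|\alpha|^\kappa)$ for some $\kappa\geq1$ such that $c_\infty(f)>q_\infty(f)^{1-1/\kappa}$.
\end{enumerate}
\end{introthm}

In dimension one, write $f=g\circ F^{\circ m}$ with $g'\not\equiv0$ and $d=\ord g$. Then $c_\infty=dp^m$ and $q_\infty=p^m$, so (a) applies if $d\geq2$ and (b) applies if $d=1$. Thus Theorem \ref{thm:main} contains the convergence theorem of \cite{Rug15}, with no assumption that $\K$ is algebraically closed or perfect. In any dimension, (a) is automatic when $\det df\not\equiv0$; our main concern is with the inseparable germs. Case (c) applies to every generically finite superattracting germ if $\kappa$ is close to $1$. For instance, a conjugacy with Gevrey growth always converges.

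It is natural to expect that (a) can be dropped, as in dimension one. This is false, and both inequalities in Theorem \ref{thm:main} are optimal.

\begin{introthm}\label{thm:sharp}
Let $0<\lambda\leq\mu$ be rational numbers. There exist two polynomial, generically finite, superattracting germs with $c_\infty=p^\lambda$ and $q_\infty=p^\mu$ which are formally conjugate but not analytically conjugate. If $\lambda,\mu$ are integers, they exist in dimension two.

If $\lambda<\mu$, the germs can be chosen finite, with a formal conjugacy satisfying $\log^+|\Phi_\alpha|=O(|\alpha|^\kappa)$, where $c_\infty=q_\infty^{1-1/\kappa}$.
\end{introthm}

The simplest such pair is
\[
(x^p,\;y^{p^2})\qquad\text{and}\qquad(x^p,\;y^{p^2}+tx^p),\qquad |t|>1.
\]
The pairs $(p^\lambda,p^\mu)$ are dense in the region $1<c_\infty\leq q_\infty$. So (a) describes the largest open set of rates on which property (E) always holds. An individual germ outside this set may still have property (E). We do not have a criterion for all such germs, but we have one for two natural families. For a matrix $A$, let $A^{(q)}$ be obtained by raising its entries to the power $q$.

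\begin{introthm}\label{thm:families}
\begin{enumerate}[(i)]
\item Let $d_1,\dots,d_N\geq2$. The germ $(x_1^{d_1},\dots,x_N^{d_N})$ has property (E) if and only if there are no indices $i,j$ such that $d_i$ is a power of $p$ and $pd_i$ divides $d_j$.
\item Let $\K$ be algebraically closed, $q=p^m>1$, and let $A$ be an $N\times N$ matrix. All germs $g\circ F^{\circ m}$ with $dg_0=A$ and $\det dg\not\equiv0$ have property (E) if and only if $A$ is invertible or $AA^{(q)}\cdots A^{(q^{N-1})}=0$.
\end{enumerate}
\end{introthm}

For example, if $p$ is odd, then $(x^2,y^p)$ has property (E) although $c_\infty<q_\infty$.

\medskip

Let us describe the proofs. No normal form is used for Theorem \ref{thm:main}. A degree count for field extensions gives an analytic relation $P(x^q,\wt f(x))=0$ which is separable in $x^q$. Hence $\Phi^q$ is an implicit function of $\Phi\circ f$. We estimate it by a quantitative version of the argument behind Tougeron's implicit function theorem \cite[Ch.~III]{Tou72}. This bounds the coefficients of $\Phi$ up to degree $n$ in terms of those up to degree about $qn/c$, and all three cases follow.

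The examples of Theorem \ref{thm:sharp} have a divergent invariant manifold in the direction of slowest attraction. Those with $\lambda=\mu$ are Frobenius twists of germs like $(\alpha x,xy+tx)$, which occur in Favre's list \cite{Fav00}. For Theorem \ref{thm:families}(i) we show that the deck transformations of all iterates converge on a common polydisc, and we linearize them by Cartan's averaging. They play the role of the commuting vector fields of \cite{BEK12}.

\medskip

Section \ref{sec:basics} collects estimates for truncated norms, and Section \ref{sec:inv} studies the invariants. Theorems \ref{thm:main}, \ref{thm:sharp} and \ref{thm:families} are proved in Sections \ref{sec:conv}, \ref{sec:div} and \ref{sec:families}. In Section \ref{sec:rigid} we discuss the two closing questions of \cite{Rug15}, and show that rigid germs in the plane need not have polynomial normal forms.

\section{Basics}\label{sec:basics}

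The absolute value of $\K$ is ultrametric, and non-zero elements of $\Fp$ have norm $1$. For $h=\sum h_\alpha x^\alpha\in\K[[x]]$ and real numbers $r>0$, $n\geq0$, set
\[
\norm{h}_{r,n}=\max_{|\alpha|\leq n}|h_\alpha|r^{|\alpha|},\qquad \norm{h}_r=\sup_n\norm{h}_{r,n}.
\]
For a tuple of series we take the maximum of the norms and the minimum of the orders. Powers of tuples are taken componentwise. The ring $\K\{x\}$ of convergent series consists of those $h$ with $\norm h_r<\infty$ for some $r$.

The seminorms $\norm\cdot_{r,n}$ are ultrametric and submultiplicative. If $q$ is a power of $p$, then
\begin{equation}\label{eq:frob}
\norm{h^q}_{r,qn}=\norm{h}_{r,n}^q .
\end{equation}
Suppose that $\ord H\geq k$, that $\ord u\geq c\geq1$, and that $\norm u_{r,n}\leq\eta\rho$ with $\eta\leq1$. Estimating each monomial of $H$ gives
\begin{equation}\label{eq:comp}
\norm{H\circ u}_{r,n}\leq\eta^k\norm{H}_{\rho,n/c}.
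\end{equation}

\begin{lem}\label{lem:division}
Let $D=D_\delta+D'$, with $D_\delta$ homogeneous of degree $\delta$ and $\ord D'>\delta$. If $\norm{D'}_r<\norm{D_\delta}_r$, then $\norm{Dw}_{r,n+\delta}=\norm{D_\delta}_r\norm w_{r,n}$ for all $w\in\K[[x]]$.
\end{lem}
\begin{proof}
By Gauss's lemma $\norm\cdot_r$ is multiplicative on polynomials, so $\norm{D_\delta w}_{r,n+\delta}=\norm{D_\delta}_r\norm w_{r,n}$. On the other hand $\norm{D'w}_{r,n+\delta}\leq\norm{D'}_r\norm w_{r,n}$.
\end{proof}

For a formal map $\Phi$ with $\Phi(0)=0$, set
\[
\sigma_n(\Phi)=\min\{\tau\geq0\ :\ \norm\Phi_{e^{-\tau},n}\leq1\}=\max_{1\leq|\alpha|\leq n}\frac{\log^+|\Phi_\alpha|}{|\alpha|},
\]
where the maximum of the empty set is $0$. This is non-decreasing in $n$. The map $\Phi$ converges if and only if $\sigma_\infty(\Phi):=\sup_n\sigma_n(\Phi)$ is finite.

\section{Discrete invariants}\label{sec:inv}

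The definitions of $c(f)$, $I_f$ and $q(f)$ make sense for formal germs. We write $(v^q)$ for the ideal $(v_1^q,\dots,v_N^q)$.

\begin{es}\label{es:q}
By Nakayama's lemma, $q(f)=1$ if and only if $\det df\not\equiv0$. If $f=g\circ F^{\circ m}$ with $\det dg\not\equiv0$, then $I_f=(v^{p^m})$ and $q(f)=p^m$. For a product map, $q(f\times g)=\max\{q(f),q(g)\}$.

Suppose $f$ is finite. Then $R(f(x),x_i)=0$ for some monic $R\in\K[[y]][T]$. Replacing $x$ by $x+v$ gives $R(f(x),x_i+v_i)\in I_f$. This is a non-zero polynomial in $v_i$, so $I_f$ contains a power of $v_i$. Hence $f$ is generically finite.
\end{es}

\begin{prop}\label{prop:submult}
If $g$ and $h$ are generically finite formal germs, then so is $h\circ g$, and
\[
q(h\circ g)\leq q(h)q(g),\qquad c(h\circ g)\geq c(h)c(g).
\]
\end{prop}
\begin{proof}
The second inequality is clear. Put $w=g(x+v)-g(x)$. Since $I_g$ has finite colength, $\wh L[[v]]$ is finite over the image of the map $\wh L[[W]]\to\wh L[[v]]$, $W\mapsto w$. Both rings are domains of dimension $N$, so this map is injective.

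We claim that $g^*:\K[[x]]\to\K[[x]]$ is injective. If $H\circ g=0$, then
\[
0=H(g(x+v))=\sum_\alpha(\partial^{[\alpha]}H)(g(x))\,w^\alpha,
\]
where $\partial^{[\alpha]}$ are the Hasse derivatives. So $(\partial^{[\alpha]}H)\circ g=0$ for all $\alpha$, and evaluating at $0$ gives $H=0$.

Therefore $g^*$ extends to $\wh L$, and then to an endomorphism of $\wh L[[v]]$ sending $v$ to $w$. It maps the generators of $I_h$ to those of $I_{h\circ g}$. Thus $w_i^{q(h)}\in I_{h\circ g}$ for all $i$. Each $v_j^{q(g)}$ is a combination of the $w_i$, and it remains to raise this combination to the power $q(h)$.
\end{proof}

Automorphisms have $c=q=1$. So generic finiteness, $c$ and $q$ are invariant under formal conjugacy. By Fekete's lemma the limits $c_\infty(f)=\sup_n c(f^{\circ n})^{1/n}$ and $q_\infty(f)=\inf_n q(f^{\circ n})^{1/n}$ exist.

\begin{defi}
Let $g$ be an analytic germ and $q$ a power of $p$. A \emph{relation of exponent $q$} for $g$ is an $N$-tuple $P(X,Y)$ of convergent series in $2N$ variables such that
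\[
P(x^q,g(x))=0,\qquad \frac{\partial P}{\partial X}(X,Y)=\Delta(X)\cdot\mathrm{Id},
\]
for some $\Delta\in\K\{X\}\setminus\{0\}$. Its \emph{defect} is $\delta=\ord\Delta(x^q)$.
\end{defi}

If $g$ is not finite, the $x_i$ need not be algebraic over $\K\{g\}$. Relations exist nevertheless.

\begin{prop}\label{prop:relation}
A generically finite analytic germ $g$ has a relation of exponent $q=q(g)$.
\end{prop}
\begin{proof}
Let $L=\operatorname{Frac}\K\{x\}$. For a power $Q$ of $p$, let $L_Q\subset L$ be the fraction field of the ring of convergent series in $x^Q$. The monomials $x^\alpha$ with $0\leq\alpha_i<Q$ form a basis of $L$ over $L_Q$. The map
\[
L\otimes_{L_Q}L\longrightarrow L[[v]]/(v^Q),\qquad a\otimes b\longmapsto a(x)\,b(x+v),
\]
is well defined and onto. Both sides have dimension $Q^N$ over $L$, so it is an isomorphism.

Let $M_Q=L_Q[g_1,\dots,g_N]$, a subfield of $L$. The algebra $L\otimes_{M_Q}L$ is the quotient of $L\otimes_{L_Q}L$ by the elements $1\otimes g_i-g_i\otimes1$. Extending scalars to $\wh L$, we get
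\[
[L:M_Q]=\dim_{\wh L}\ \wh L[[v]]\big/\big(I_g+(v^Q)\big).
\]
The right hand side is the same for $Q=q$ and $Q=pq$. As $M_{pq}\subset M_q$, these two fields are equal, and so $x_i^q\in M_{pq}$. Clearing denominators gives
\[
\Delta_0(x^{pq})\,x_i^q=B_i(x^{pq},g(x)),\qquad i=1,\dots,N,
\]
with $\Delta_0\neq0$ and $B_i$ convergent. Take $P_i(X,Y)=\Delta_0(X^p)X_i-B_i(X^p,Y)$.
\end{proof}

\section{Convergence of formal conjugacies}\label{sec:conv}

Theorem \ref{thm:main} follows from one estimate. We state it for two automorphisms, and with uniform constants, because this is needed in Section \ref{sec:families}.

\begin{prop}\label{prop:key}
Let $f,g$ be analytic germs with $c=c(f)\geq2$. Suppose that $g$ has a relation $P$ of exponent $q$ and defect $\delta$, and set $s=4\delta+3$. For every $B>0$ there is $C>0$ with the following property. If $\Phi,\Phi'$ are formal automorphisms such that
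\[
g\circ\Phi=\Phi'\circ f,\qquad \sigma_s(\Phi),\ \sigma_s(\Phi'),\ \sigma_1(\Phi^{-1})\leq B,
\]
then for all $n$
\begin{equation}\label{eq:key}
\sigma_n(\Phi)\leq\max\Big\{C,\ \frac2c\,\sigma_{(qn+\delta)/c}(\Phi')\Big\}.
\end{equation}
\end{prop}
\begin{proof}
Write $\Phi=\Phi_0+v$ and $\Phi'=\Phi_0'+v'$, where $\Phi_0,\Phi_0'$ are the jets of order $s$. Set
\[
a=\Phi_0^q,\qquad u=v^q,\qquad b=\Phi_0'\circ f,\qquad y=v'\circ f.
\]
Both $u$ and $y$ have order $>s$. Substituting $\Phi$ in the relation gives $P(a+u,b+y)=0$, which we expand as
\begin{equation}\label{eq:expand}
Du=-E-R(a,b,u,y),\qquad D=\Delta(a),\quad E=P(a,b).
\end{equation}
Here $R$ is a tuple of convergent series that depends only on $P$ and lies in the ideal $(u)^2+(y)$. The series $D$ and $E$ converge, and \eqref{eq:expand} shows that $\ord E>s$.

\smallskip
\emph{Step 1: uniform bounds.} We claim that there are $C_1\geq1$ and $r_0\in(0,1)$, depending only on $f$, $P$ and $B$, such that for $r\leq r_0$ and all $m$:
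\begin{align}
\norm E_r&\leq C_1r^{s+1},\label{eq:E}\\
\norm{R(a,b,u_*,y_*)}_{r,m}&\leq C_1\max\{\norm{u_*}_{r,m}^2,\norm{y_*}_{r,m}\},\label{eq:R}\\
\norm{Dw}_{r,m+\delta}&\geq C_1^{-1}r^\delta\norm w_{r,m}.\label{eq:D}
\end{align}
Here $w$ is any series, and $u_*,y_*$ are any tuples that vanish at $0$ and have $\norm\cdot_{r,m}\leq r$.

Indeed, the coefficients of $\Phi_0,\Phi_0'$ are bounded in terms of $B$. So $\norm a_r$ and $\norm b_r$ are uniformly $O(r)$, and $D,E$ are uniformly bounded for some fixed radius. This gives \eqref{eq:E} and \eqref{eq:R}. Let $J$ be the leading form of $\Delta(x^q)$, of degree $\delta$, and let $A$ be the linear part of $\Phi$. The leading form of $D$ is $D_\delta=J\circ A$. From $J=D_\delta\circ A^{-1}$ we get $\norm{D_\delta}_r\geq e^{-B\delta}\norm J_1r^\delta$, while $\norm{D-D_\delta}_r$ is uniformly $O(r^{\delta+1})$. Now \eqref{eq:D} follows from Lemma \ref{lem:division}.

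Decreasing $r_0$, we also assume that $C_1^2r_0\leq1$, and that for $r\leq r_0$ we have $\norm{\Phi_0}_r\leq1$ and $\norm f_r\leq r^{1/2}r^{c/2}$. The last condition can be met because $c\geq2$.

\smallskip
\emph{Step 2: the bound for $y$.} We may assume that $n$ is an integer. Put
\[
\rho=\exp\big(-\sigma_{(qn+\delta)/c}(\Phi')\big),\qquad r=\min\{r_0,\rho^{2/c}\}.
\]
Then $\norm f_r\leq r^{1/2}\rho$ and $\norm{v'}_{\rho,(qn+\delta)/c}\leq1$. Since $\ord v'\geq4\delta+4$, the estimate \eqref{eq:comp} gives
\begin{equation}\label{eq:y}
\norm y_{r,qn+\delta}\leq r^{2\delta+2}.
\end{equation}

\emph{Step 3: the bound for $u$.} We prove that $\norm u_{r,m}\leq r^{\delta+1}$ for $m=0,\dots,qn$, by induction on $m$. The case $m=0$ is trivial. Let $\bar u$ be the jet of $u$ of order $m-1$, and assume $\norm{\bar u}_r\leq r^{\delta+1}$. Since $R\in(u)^2+(y)$, and $u,\bar u,y$ have order $>\delta$, the difference $R(a,b,u,y)-R(a,b,\bar u,y)$ has order $>m+\delta$. Combining \eqref{eq:expand}--\eqref{eq:y}, we obtain
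\[
C_1^{-1}r^\delta\norm u_{r,m}\leq\norm{Du}_{r,m+\delta}\leq C_1r^{2\delta+2}.
\]
So $\norm u_{r,m}\leq C_1^2r^{\delta+2}\leq r^{\delta+1}$, which completes the induction.

By \eqref{eq:frob}, $\norm v_{r,n}^q=\norm u_{r,qn}\leq1$. Hence $\norm\Phi_{r,n}\leq1$, that is, $\sigma_n(\Phi)\leq\log(1/r)$. This is \eqref{eq:key} with $C=\log(1/r_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map $\Phi$ also conjugates $f^{\circ k}$ to $\wt f^{\circ k}$, so we may pass to iterates. Write $c=c(f)=c(\wt f)$, $q=q(f)=q(\wt f)$ and $\sigma_n=\sigma_n(\Phi)$. By Proposition \ref{prop:relation}, the estimate \eqref{eq:key} applies with $g=\wt f$ and $\Phi'=\Phi$ as soon as $c\geq2$.

(a) Choose an iterate with $c>q$ and $c\geq3$. For large $n$ we have $(qn+\delta)/c\leq n$. Then $\sigma_n\leq\max\{C,\frac23\sigma_n\}$, and so $\sigma_n\leq C$.

(b) Here $m\geq1$ and $c=q=p^m$. The iterates of $f$ have the same form, so we may assume $c\geq3$. The germ $f$ has the relation $P(X,Y)=X-g^{-1}(Y)$, of exponent $q$ and defect $0$. Apply Proposition \ref{prop:key} to the equation $f\circ\Phi^{-1}=\Phi^{-1}\circ\wt f$. As $(qn+\delta)/c=n$, we conclude as in (a) that $\Phi^{-1}$ converges.

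(c) By (a) we may assume $c_\infty\leq q_\infty$, so that $c\leq q$ for all iterates. Since $c_\infty^\kappa>q_\infty^{\kappa-1}$, we can choose an iterate with
\[
c\geq2,\qquad \theta:=\frac2c\,\beta^{\kappa-1}<1,\qquad\text{where }\beta=\frac{2q}c\geq2.
\]
By hypothesis $\sigma_n\leq Mn^{\kappa-1}$ for some $M$ and all $n\geq1$. For $n\geq\delta+1$, the estimate \eqref{eq:key} gives $\sigma_n\leq\max\{C,\frac2c\sigma_{\beta n}\}$. Applying this $k$ times,
\[
\sigma_n\leq\max\big\{C,(2/c)^k\sigma_{\beta^kn}\big\}\leq\max\big\{C,Mn^{\kappa-1}\theta^k\big\}.
\]
Letting $k\to\infty$, we get $\sigma_n\leq C$.
\end{proof}

\section{Divergent conjugacies}\label{sec:div}

From now on we fix $t\in\K$ with $|t|>1$. To show that two germs are not analytically conjugate, we must exclude all conjugacies and not just a given one. The next lemma does this. In it, $x$ and $y$ are tuples of variables and $\mathfrak m$ is the maximal ideal of $\K[[x,y]]$.

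\begin{lem}\label{lem:slow}
Let $c\geq2$, and let $f(x,y)$ be an analytic germ with $f(x,0)=(x^c,0)$, whose $y$-components lie in $\mathfrak m\cdot(y)^c$. Suppose that $\Phi\circ f=\wt f\circ\Phi$, where $\Phi$ is a formal automorphism with $\Phi(x,0)=(x,v(x))$ and $v$ divergent. Then $f$ and $\wt f$ are not analytically conjugate.
\end{lem}
\begin{proof}
Suppose that $\Psi\circ f=\wt f\circ\Psi$ for an analytic automorphism $\Psi$. Then $\Theta=\Phi^{-1}\circ\Psi$ commutes with $f$. Write $\Theta(x,0)=(\xi(x),\eta(x))$. Comparing the $y$-components in $\Theta(x^c,0)=f(\xi,\eta)$ gives $c\ord\eta\geq1+c\ord\eta$. So $\eta=0$, and $\xi$ is invertible. Now $\Psi(x,0)=(\xi,v\circ\xi)$ converges, hence so does $v$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Suppose first that $\lambda,\mu$ are integers, and let $c=p^\lambda$, $q=p^\mu$. Set $\epsilon=0$ if $c<q$, and $\epsilon=1$ if $c=q$. Consider
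\[
f(x,y)=(x^c,\ x^{\epsilon c}y^q),\qquad \wt f(x,y)=(x^c,\ x^{\epsilon c}y^q+tx^c).
\]
Then $c(f^{\circ n})=c^n$, and $q(f^{\circ n})=q^n$ by Example \ref{es:q}. Both germs are finite if $c<q$. Put
\[
v(x)=\sum_{k\geq0}t^{q^k}x^{n_k},\qquad
n_k=\begin{cases}(q/c)^k&\text{if }c<q,\\ k+1&\text{if }c=q.\end{cases}
\]
Since $n_0=1$ and $cn_{k+1}=\epsilon c+qn_k$, we have
\[
v(x^c)=x^{\epsilon c}v(x)^q+tx^c.
\]
This says that $\Phi(x,y)=(x,y+v(x))$ satisfies $\Phi\circ f=\wt f\circ\Phi$. The series $v$ diverges because $q^k/n_k\to\infty$. By Lemma \ref{lem:slow}, the two germs are not analytically conjugate. If $c<q$, then $q^k=n_k^\kappa$ with $\kappa=\mu/(\mu-\lambda)$. So $\log^+|\Phi_\alpha|=O(|\alpha|^\kappa)$, and $c=q^{1-1/\kappa}$.

In general, choose $\ell$ such that $\ell\lambda$ and $\ell\mu$ are integers, and let $f,\wt f,\Phi$ be as above for these integers. On $(\K^2)^\ell$ define
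\[
G(z_1,\dots,z_\ell)=(f(z_\ell),z_1,\dots,z_{\ell-1}),
\]
and define $\wt G$ in the same way from $\wt f$. These germs are conjugate by $\Phi\times\dots\times\Phi$. As $G^{\circ\ell}=f\times\dots\times f$, we have $c_\infty(G)=p^\lambda$ and $q_\infty(G)=p^\mu$. By Lemma \ref{lem:slow}, $G^{\circ\ell}$ and $\wt G^{\circ\ell}$ are not analytically conjugate, so neither are $G$ and $\wt G$.
\end{proof}

The plane examples above factor through $F$. The next one shows that a single inseparable direction is enough for property (E) to fail.

\begin{es}
Let $q=p^2$, let $M>q$ be prime to $p$, and consider the finite germ
\[
f(x,y,z)=(x^p+xy^M,\ y^M,\ z^q).
\]
The differential of every iterate has generic rank $2$, and $c_\infty=p$, $q_\infty=p^2$. Let $e_k\in\Fp[x,y]$ be the first component of $f^{\circ k}$. Then $e_{k+1}=e_k\circ f=e_k^p+e_ky^{M^{k+1}}$. So $e_k$ has order $p^k$, and $e_{k+2}-e_k^q$ has order at least $M^{k+1}>q^{k+1}$. Put $v=\sum_{k\geq0}t^{q^k}e_k$. The series
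\[
h=v\circ f-v^q=te_1+\sum_{k\geq0}t^{q^{k+1}}(e_{k+2}-e_k^q)
\]
satisfies $\norm h_r<\infty$ for $r<|t|^{-1}$. The map $(x,y,z+v)$ therefore conjugates $f$ to the analytic germ $(x^p+xy^M,y^M,z^q+h)$. But $v(x,0)=\sum t^{q^k}x^{p^k}$ diverges. By Lemma \ref{lem:slow}, applied with $c=p$ and with $(y,z)$ as second tuple, the two germs are not analytically conjugate.
\end{es}

\section{Proof of Theorem \ref{thm:families}}\label{sec:families}

In the first two subsections, $f=(x_1^{d_1},\dots,x_N^{d_N})$.

\subsection*{The condition in (i) is necessary}
Suppose that $c=d_i$ is a power of $p$ and that $pc$ divides $d=d_j$. Write $d=d'q$, with $q$ a power of $p$ and $d'$ prime to $p$, so that $q>c$. Let $\wt f$ be obtained from $f$ by replacing its $j$-th component with $x_j^d(1+tx_i^c)$. The series in one variable
\[
\phi(x)=\prod_{k\geq0}\Big(1+t^{q^k}x^{(q/c)^k}\Big)^{d'^k}
\]
satisfies $\phi(x^c)=(1+tx^c)\phi(x)^d$. So the map that multiplies $x_j$ by $\phi(x_i)$ conjugates $f$ to $\wt f$.

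The coefficient of $x^{(q/c)^k}$ in $\phi$ is a polynomial in $t$ over $\Fp$. The $k$-th factor contributes $d'^kt^{q^k}$, and the earlier factors contribute terms of degree at most $c^{k-1}(q/c)^k<q^k$. This coefficient thus has norm $|t|^{q^k}$, and $\phi$ diverges.

Suppose that $\Psi\circ\wt f=f\circ\Psi$ for an analytic automorphism $\Psi$. Choose a component $\Psi_l$ with $\partial\Psi_l/\partial x_j(0)\neq0$, and let $\theta(x,y)$ be its restriction to the plane with coordinates $(x,y)=(x_i,x_j)$. Then
\[
\theta\big(x^c,y^d(1+tx^c)\big)=\theta(x,y)^{d_l}.
\]
Comparing orders on $x=0$ gives $d_l=d$. Comparing orders on $y=0$ then gives $\theta(x,0)=0$, since $c\neq d$. So $\theta=y\psi(x)+O(y^2)$ with $\psi$ convergent and $\psi(0)\neq0$. The coefficient of $y^d$ gives $(1+tx^c)\psi(x^c)=\psi(x)^d$.

Hence $w=\phi\psi$ satisfies $w(x^c)=w(x)^d$. If $w-w(0)$ had finite order $k$, the first non-constant terms of the two sides would have degrees $ck$ and $qk$. So $w$ is a non-zero constant and $\phi=w/\psi$ converges, a contradiction.

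\subsection*{The condition in (i) is sufficient}
Let $\Psi$ be a formal automorphism such that $g=\Psi\circ f\circ\Psi^{-1}$ is analytic. We prove that $\Psi$ converges. For this we may replace $\K$ by the completion of its algebraic closure, and assume that $\Psi$ is tangent to the identity. Let $S$ be the set of indices $i$ for which $d_i$ is a power of $p$, and let $T$ be its complement.

Let $G_n$ be the group of diagonal matrices $\zeta$ with $\zeta_i^{d_i^n}=1$ for all $i$. Its order is prime to $p$. We have $f\circ\zeta=\zeta'\circ f$, where $\zeta'=(\zeta_i^{d_i})_i$ lies in $G_{n-1}$. So the automorphisms $\Theta_\zeta=\Psi\circ\zeta\circ\Psi^{-1}$ satisfy
\[
g\circ\Theta_\zeta=\Theta_{\zeta'}\circ g.
\]
Each coefficient of $\Theta_\zeta$ is a fixed polynomial in the $\zeta_i$, which have norm $1$. Hence the jets of any given order of $\Theta_\zeta$ and of $\Theta_\zeta^{-1}=\Theta_{\zeta^{-1}}$ are bounded independently of $\zeta$. Propositions \ref{prop:relation} and \ref{prop:key} give a constant $C$, independent of $\zeta$, such that
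\[
\sigma_\infty(\Theta_\zeta)\leq\max\{C,\sigma_\infty(\Theta_{\zeta'})\}.
\]
As $G_0$ is trivial, induction on $n$ shows that $\sigma_\infty(\Theta_\zeta)\leq C$ for all $\zeta\in\bigcup_nG_n$.

Now consider the averages
\[
\Lambda_n=\frac1{\#G_n}\sum_{\zeta\in G_n}\zeta^{-1}\circ\Theta_\zeta
=\Big(\frac1{\#G_n}\sum_{\zeta\in G_n}\zeta^{-1}\circ\Psi\circ\zeta\Big)\circ\Psi^{-1}.
\]
They satisfy $\sigma_\infty(\Lambda_n)\leq C$. The average in brackets keeps, in the $j$-th component of $\Psi$, the monomials $x^\alpha$ such that $\zeta^\alpha=\zeta_j$ on $G_n$. For $i\in T$, the order of the $i$-th factor of $G_n$ tends to infinity. So this average converges $\mathfrak m$-adically to a map tangent to the identity of the form
\[
\Psi_\infty(x)=\Big(\psi(x_S),\ \big(x_j\psi_j(x_S)\big)_{j\in T}\Big),\qquad \psi_j(0)=1.
\]
The limit $\Lambda=\Psi_\infty\circ\Psi^{-1}$ satisfies $\sigma_\infty(\Lambda)\leq C$, so it is an analytic automorphism. Replacing $\Psi$ by $\Lambda\circ\Psi$, we may assume that $\Psi=\Psi_\infty$. If $S$ is empty, then $\Psi=\id$ and we are done.

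Otherwise, the condition in (i) says that all $d_i$ with $i\in S$ are equal to the same $q=p^m$, and that no $d_j$ is divisible by $pq$. The $S$-components of $g$ form the germ $\psi\circ F^{\circ m}\circ\psi^{-1}$. So $\psi$ converges by Theorem \ref{thm:main}(b), and after one more analytic change of coordinates we may assume $\psi=\id$. For $j\in T$, the $j$-th component of $g$ is then $x_j^{d_j}u_j(x_S)$, where
\[
u_j(x_S)=\psi_j(x_S^q)\big/\psi_j(x_S)^{d_j}.
\]
In particular $u_j$ converges, and $u_j(0)=1$.

Write $d_j=d'q'$, with $d'$ prime to $p$ and $q'\leq q$ a power of $p$. The series $w=\psi_j-1$ satisfies
\[
1+w^{q'}=\big(1+w(x_S^q)\big)^{1/d'}u_j^{-1/d'}.
\]
The series $(1+z)^{\pm1/d'}$ have coefficients in $\Fp$. Choose $r\leq1$ with $\norm{u_j-1}_r\leq1$. We show by induction on $n$ that $W:=\norm w_{r,n}\leq1$.

Let $\bar w$ be the jet of $w$ of order $n-1$, so that $\norm{\bar w}_r\leq1$, and let $w_n$ be the part of $w$ of degree $n$. Up to degree $q'n$, the right hand side above agrees with
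\[
\big(1+\bar w(x_S^q)\big)^{1/d'}u_j^{-1/d'}+\frac1{d'}\,w_n(x_S^q).
\]
The first term has $\norm\cdot_r\leq1$. The second has degree $qn$ and $\norm\cdot_r\leq W$. By \eqref{eq:frob} we get $W^{q'}\leq1$ if $q'<q$, and $W^q\leq\max\{1,W\}$ if $q'=q$. In both cases $W\leq1$. So each $\psi_j$ converges, and the proof of (i) is complete.

\subsection*{Proof of (ii)}
Let $f=g\circ F^{\circ m}$ with $dg_0=A$ and $\det dg\not\equiv0$. If $A$ is invertible, apply Theorem \ref{thm:main}(b). In general $f^{\circ N}=g_N\circ F^{\circ mN}$, where $g_N$ has linear part $A_N=AA^{(q)}\cdots A^{(q^{N-1})}$. If $A_N=0$, then $c(f^{\circ N})>q^N\geq q(f^{\circ N})$, and Theorem \ref{thm:main}(a) applies.

Suppose now that $A$ is singular and $A_N\neq0$. A linear change of coordinates $H$ replaces $A$ with $H^{-1}AH^{(q)}$. The semilinear map $z\mapsto Az^q$ splits $\K^N$ into a subspace on which it is bijective and one on which it is nilpotent (Fitting's lemma), and both are non-zero. By Lang's theorem \cite{Lan56}, every invertible matrix over $\K$ has the form $H(H^{(q)})^{-1}$. So there are coordinates $(x,y)$ in which $A=\mathrm{Id}\oplus A_0$, with $A_0$ strictly upper triangular. Let $e$ be the first basis vector of the $y$-space, so that $A_0e=0$. Put
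\[
f(x,y)=\big(x^q,\ (A_0+x_1^q\,\mathrm{Id})\,y^q\big),\qquad \wt f=f+(0,\ tx_1^{2q}e).
\]
Both germs have the form $g\circ F^{\circ m}$ with $dg_0=A$, and $\det dg$ is a power of $x_1$. The divergent series $v(x_1)=\sum_{k\geq0}t^{q^k}x_1^{k+2}$ satisfies $v(x_1^q)=x_1^qv^q+tx_1^{2q}$. Hence $(x,y+v(x_1)e)$ conjugates $f$ to $\wt f$.

Finally $f^{\circ N}=(x^{q^N},M(x_1)y^{q^N})$, where the matrix $M(0)$ is a product of $N$ strictly upper triangular matrices and so vanishes. Lemma \ref{lem:slow} applies to $f^{\circ N}$ and $\wt f^{\circ N}$, and $f$ does not have property (E). \qed

\section{Rigid germs in dimension two}\label{sec:rigid}

A germ in the plane is \emph{rigid} if the union of the critical sets of its iterates is a forward invariant normal crossing divisor \cite{Fav00}. The paper \cite{Rug15} ends with two questions on such germs in characteristic $p$.

One asks whether superattracting rigid germs have property (E). If the critical set is a curve, then $q_\infty=1$, and the answer is yes by Theorem \ref{thm:main}(a). The answer is no if one admits all germs $Cx^D(1+\varepsilon(x))$ with $\det D\neq0$. Indeed, by Section \ref{sec:families}, the germ $(x^p,y^{p^2}(1+tx^p))$ is conjugate to its monomial part formally but not analytically.

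The other asks whether contracting rigid germs have polynomial normal forms, as superattracting germs do in dimension one. They do not.

\begin{prop}
Let $\K$ be algebraically closed. There is a finite superattracting rigid germ of $(\K^2,0)$, with critical set $\{xy=0\}$, which is not formally conjugate to any polynomial map.
\end{prop}
\begin{proof}
Fix a prime $\ell\neq p$. For $u\in1+y\K[[y]]$, set
\[
f_u(x,y)=\big(x^p(u(y)+x),\ y^\ell\big),\qquad \frac{yu'(y)}{u(y)}=\sum_{n\geq1}\lambda_n(u)y^n.
\]
The Jacobian of $f_u$ is $\ell x^py^{\ell-1}$ and both axes are totally invariant. So $f_u$ is finite and rigid when $u$ converges.

We claim that $\lambda_n(u)^{\ell-1}$ is a formal invariant when $\ell\nmid n$. Suppose $\Phi\circ f_u=f_{\wt u}\circ\Phi$. Then $\Phi$ preserves the critical set. It cannot exchange the axes, on which the germs have different orders $p$ and $\ell$. So $\Phi=(x\phi,y\psi)$ with $\phi,\psi$ units. The series $y\psi(0,y)$ commutes with $y^\ell$, so it equals $\zeta y$ with $\zeta^{\ell-1}=1$. Dividing the first component of the conjugacy equation by $x^p$ and setting $x=0$, we get
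\[
u(y)\,\phi(0,y^\ell)=\phi(0,y)^p\,\wt u(\zeta y).
\]
Taking logarithmic derivatives gives $\lambda_n(u)=\zeta^n\lambda_n(\wt u)$ for $\ell\nmid n$, as claimed.

The field $\K$ is uncountable. So we can choose $t_n\in\K$, indexed by the positive integers $n$ prime to $p\ell$, algebraically independent over $\Fp$ and with $|t_n|\leq1$. The series $u=\prod_n(1+t_ny^n)$ converges. For such $n$, the coefficient $\lambda_n(u)$ is $nt_n$ plus a polynomial in the $t_k$ with $k<n$. So these $\lambda_n(u)$ are algebraically independent.

Suppose that $f_u$ is formally conjugate to a polynomial map, defined over a finitely generated subfield $\K_0$. For every field automorphism $\tau$ of $\K$ fixing $\K_0$, the formal germ $f_{\tau(u)}$ is conjugate to the same polynomial map, hence to $f_u$. So $\lambda_n(u)^{\ell-1}$ is fixed by all such $\tau$ when $\ell\nmid n$, and is therefore algebraic over $\K_0$. This is impossible, since $\K_0$ has finite transcendence degree.
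\end{proof}

Theorem \ref{thm:families} shows that, when $c_\infty\leq q_\infty$, the two rates alone do not decide property (E). The general problem remains open, even for finite germs in the plane.

\begin{quest}
Is there an intrinsic characterization of the generically finite superattracting germs with $c_\infty\leq q_\infty$ that have property (E)?
\end{quest}

\end{document}
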